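\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[shortlabels]{enumitem}
\setlist{noitemsep}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Hel}{\mathsf H}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Do}{\mathrm{do}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\Gh}{\widehat{\mathcal G}}
\newcommand{\en}{\varepsilon_n}
\newcommand{\Pn}{\mathbb P_n}

\title{Certifying Generalized Linear Causal Networks\\ under Arbitrary Hidden Confounding}
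\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a network fitted to observational data can be trusted as a causal model. We assume that the system is acyclic and that each observed variable is drawn, with its own noise, from a known one-parameter exponential family with at least three values. Hidden variables and functional forms are unrestricted. We prove that if a generalized linear network fits the observed distribution, then it gives the true mechanisms and all true interventional distributions. Causal sufficiency is therefore a consequence of fit and need not be assumed. For distributions that fit no such network, we give necessary and sufficient conditions for identifying each ancestral relation and the effect of each variable. We also construct a certificate that checks a fitted network in one round of communication between machines. Its confidence intervals for causal effects are valid in finite samples under hidden confounding of any strength. When the truth is a bounded-width network with edge weights at least $\gamma$ and confounding $\delta\lesssim\gamma$, a polynomial-time procedure learns and certifies the graph from $O(\gamma^{-4}\log p)$ samples. Effects involving boundedly many ancestors then receive intervals of length $O(\delta^2+\sqrt{\log p/n})$. The sample size and the tolerated confounding are optimal up to constants, and the length is optimal up to the logarithm.
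\end{abstract}

\section{Introduction}

A causal network describes how each of $p$ variables is generated from its parents in a directed acyclic graph (DAG). In the generalized linear DAG (GLDAG) model of \citet{YAZ}, the joint density is
\begin{equation}\label{eq:net}
f(x)=\prod_{j=1}^p q_j\big(x_j\mid t_j(x)\big),\qquad q_j(x\mid t)=\exp\{tx-b_j(t)\},
\end{equation}
where $t_j(x)=\beta_{0j}+\sum_{i\in\PA_j}\beta_{ij}x_i$ and $\PA_j$ is the parent set of node $j$. Those authors fit the model to data held on several machines and interpret its edges causally. They justify this by an identifiability result for continuous GLDAGs, and leave general GLDAGs open. Identifiability within the model, however, only excludes other GLDAGs. The usual objection to an observational study is that a common cause was left out. Without distributional assumptions, this objection cannot be answered uniformly at any sample size, even under faithfulness and a known time order \citep{RSSW}.

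In this work, we show that for GLDAGs the data can answer it. We retain one ingredient of the model: $X_j$ is drawn from the family $q_j$ with noise of its own. Its parameter may be any function of earlier observed variables and of any number of hidden ones. We ask what the observed distribution determines in this much larger class.

The closest earlier results assume that there are no hidden confounders. They identify the DAG from equal error variances \citep{PB,CDW}, from overdispersion in families with quadratic variance \citep{PR}, or from other restrictions on the conditional laws \citep{BC,SPP}. The finite-sample theory of \citet{DLA} for GLDAGs and the confidence intervals of \citet{SD} make the same assumption. Methods that allow confounding rely on faithfulness \citep{SGS}, linear equations \citep{WD,SBY}, instruments \citep{WSP}, structured heteroscedasticity \citep{ZLL}, or a prior bound on the confounding \citep{GJS}. \citet{EIWW} use our assumption of known exogenous noise for one running variable, in a regression discontinuity design whose graph is known.

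Our starting point is that a mixture from an exponential family is more dispersed than its members \citep{Shaked}. Hence a variable that shows no overdispersion has no room for a hidden cause. The reasoning parallels self-testing in quantum information, where an extremal state cannot be correlated with its environment \citep{MY}. The difficulty is that conditioning on a descendant can cancel overdispersion, and the true order is unknown. We resolve it by removing nodes from the end of the true order. This shows that every causal model with the observed law~\eqref{eq:net} has the mechanisms and interventional laws of~\eqref{eq:net}, provided that no node is binary (Theorem~\ref{thm:rigid}). The conclusion is stable with the optimal exponent (Theorem~\ref{thm:stable}). The same argument gives a complete identification theory for arbitrary observed laws (Theorem~\ref{thm:complete}).

A second contribution is a finite-sample certificate. It applies to the output of any learning method, including an annealing search that may have missed the global optimum. Its error probability is controlled over the whole class, with no condition on sparsity, signal strength or confounding (Theorem~\ref{thm:valid}). Such conditions enter only to show that certification succeeds (Theorem~\ref{thm:power}), and we prove matching lower bounds (Theorem~\ref{thm:lower}).

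Section~\ref{sec:model} defines the model and states the identifiability results. Section~\ref{sec:method} develops the distributed algorithms, and Section~\ref{sec:theory} gives their guarantees. Section~\ref{sec:disc} discusses the scope of the results. Proofs are in the supplementary material that follows the references.

\section{Generalized linear DAG models with hidden variables}\label{sec:model}

For each $j\in V=\{1,\dots,p\}$, fix a measure $c_j$ on $\R$ such that $b_j(t)=\log\int e^{tx}c_j(dx)$ is finite on a nonempty open interval. Let $\Theta_j$ be the largest such interval, and let $P_{j,t}$ be the law with density $q_j(\cdot\mid t)$ with respect to $c_j$. Except in Proposition~\ref{prop:binary}, we assume that \emph{the support of each $c_j$ has at least three points}. This covers the Poisson family, the binomial with two or more trials, and the Gaussian, gamma and negative binomial families with known dispersion. Different nodes may use different families.

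A \emph{pure network} is a law of the form~\eqref{eq:net} in which each $t_j$ is a measurable $\Theta_j$-valued function of the parents of $j$ in some DAG. Its graph $\cG$ has an edge $i\to j$ when $t_j$ \emph{depends on} $x_i$, meaning that $t_j$ is not almost everywhere equal to a function free of $x_i$. Null sets refer to $\bigotimes_jc_j$. A GLDAG is a pure network, with $i\to j$ exactly when $\beta_{ij}\ne0$.

\begin{definition}[Latent model]\label{def:latent}
A latent model consists of a DAG $\cH$ on $V$, a hidden random element $U$ of a standard Borel space, and measurable functions $g_j$. Along a topological sort of $\cH$,
\[
\theta_j=g_j\big(U,X_{\PA_j(\cH)}\big)\in\Theta_j,\qquad X_j\sim P_{j,\theta_j},
\]
where the draws use noise variables that are independent of each other and of $U$. The intervention $\Do(X_S=x_S)$ overwrites $X_j$ by $x_j$, for $j\in S$, before it enters later equations.
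\end{definition}

The definition includes hidden mediators, since their noise can be placed in $U$. For the same reason, the restriction of a latent model to a subset of $V$ is a latent model. The law of $X$ is the law that the model \emph{induces}. It always has a positive density.

\begin{theorem}\label{thm:rigid}
Suppose that a latent model induces a pure network with graph $\cG$ and functions $t_j$. Then
\begin{enumerate}[(a)]
\item every ancestral relation of $\cG$ holds in $\cH$;
\item $\theta_j=t_j(X)$ almost surely, for every $j$;
\item for every $S\subset V$ and almost every $x_S$, the law of $X_{V\setminus S}$ under $\Do(X_S=x_S)$ has density $\prod_{j\notin S}q_j(x_j\mid t_j(x))$.
\end{enumerate}
\end{theorem}

Taking $U$ constant shows that all such GLDAGs, discrete or continuous, are identifiable in the sense of \citet{YAZ}. The theorem goes further, because no arrangement of confounders, nonlinearities and cancellations can imitate a GLDAG while having different causal effects. The condition on the support is necessary.

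\begin{prop}\label{prop:binary}
Suppose that node $j$ of a pure network is binary. Then the same law is induced by a latent model in which $j$ has no children.
\end{prop}

We next consider any law $P$ induced by a latent model. Call $(j,S)$ \emph{admissible} if the conditional law of $X_j$ given $X_S$ equals $\int P_{j,\theta}\,\mu(d\theta\mid X_S)$ for some Markov kernel $\mu$. Call an ordering of $V$ \emph{compatible} if every node is admissible with its set of predecessors. Both notions depend only on $P$.

Fix $j$ and start from $A=V$. As long as some $k\in A\setminus\{j\}$ has $(k,A\setminus\{k\})$ admissible, delete one such $k$. Write $C_j\cup\{j\}$, with $j\notin C_j$, for the set that remains. This takes at most $p^2$ admissibility checks.

The \emph{response law} of $j$ at $x$ is the joint law, under $\Do(X_j=x)$, of the other variables and of the value $X_j^\circ$ that was overwritten \citep{RR}. It contains the effect on the population and the effect on those who would have received each treatment value. The effect of $j$ is \emph{identifiable} if any two latent models inducing $P$ have the same response law at almost every $x$.

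\begin{theorem}\label{thm:complete}
Let $P$ be induced by a latent model.
\begin{enumerate}[(a)]
\item The set $C_j$ does not depend on the order of deletion, and it is the predecessor set of $j$ in some compatible ordering $\pi$. A node $i$ is an ancestor of $j$ in every latent model inducing $P$ if and only if $i\in C_j$.
\item Fix any such $\pi$. Let $E_j$ be the event that the conditional law of $X_j$ given $X_{C_j}$ is not of the form $P_{j,t}$. The effect of $j$ is identifiable if and only if the following holds almost surely on $E_j$: every $k$ after $j$ in $\pi$ has conditional law $P_{k,t_k(X)}$ given its predecessors, where $t_k$ does not depend on $x_j$ unless $j\in C_k$. In that case $C_j$ is a valid adjustment set.
\end{enumerate}
\end{theorem}

In particular, if $P(E_j)=0$, then the effect of $j$ is identifiable however strongly the other variables are confounded. For an example, take two nodes with unit Gaussian noise and a bivariate normal $P$. If $\Var(X_1\mid X_2)<1$, then $X_1$ must be a cause of $X_2$. Its effect is then identifiable exactly when $\Var(X_1)=1$ or $\Var(X_2\mid X_1)=1$.

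\section{Distributed learning and certification}\label{sec:method}

From now on $\Theta_j=\R$ for all $j$. Each node has a nondecreasing feature $\phi_j:\R\to[0,1]$ that is not almost everywhere constant, and the pairs $(c_j,\phi_j)$ come from a fixed finite list. Put
\[
Y_j=\phi_j(X_j),\qquad m_j(t)=\int\phi_j\,dP_{j,t},\qquad \rho(s)=\min\{1,|s|\}.
\]
For bounded data, $Y_j$ can be $X_j$ rescaled to $[0,1]$. Fix a bound $B\ge2$. Constants $c,C$ depend only on $B$ and the list.

Independent observations are divided arbitrarily among the machines. One sample of size $n$ is used for learning and a second for certification. We write $\Pn$ for the average over the sample in use, which the central machine obtains from local sums. For a level $\alpha\in(0,1)$, let
\[
\en=\sqrt{2\log(8p^2/\alpha)/n}.
\]

\subsection{A bounded dispersion statistic}

Under arbitrary confounding $X_j$ may have no moments, so we measure dispersion on three bins. Choose $u<v$ such that $J_1=(-\infty,u)$, $J_2=[u,v]$ and $J_3=(v,\infty)$ have positive $c_j$-measure. Let $\mu_r$ be the mean of $P_{j,t}$ conditional on $J_r$, and $\lambda=(\mu_3-\mu_2)/(\mu_3-\mu_1)$. Define
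\begin{equation}\label{eq:w}
w_j(x;t)=\lambda\frac{1\{x\in J_1\}}{P_{j,t}(J_1)}-\frac{1\{x\in J_2\}}{P_{j,t}(J_2)}+(1-\lambda)\frac{1\{x\in J_3\}}{P_{j,t}(J_3)}.
\end{equation}
Write $\Hel^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, so that $\TV\le\Hel$ and $\Hel^2\le\min\{2\TV,\KL\}$.

\begin{lemma}\label{lem:w}
There is a constant $\kappa\ge1$ such that, for all $j$, $|t|\le B$ and $\theta\in\R$,
\begin{equation}\label{eq:key}
\kappa^{-1}\rho^2(\theta-t)\le\int w_j(x;t)\,P_{j,\theta}(dx)\le\kappa\rho^2(\theta-t),\qquad \Hel^2(P_{j,\theta},P_{j,t})\le\kappa\rho^2(\theta-t),
\end{equation}
and $|w_j|,|\partial_tw_j|\le\kappa$. If also $|\theta|\le B+1$, then $\Hel^2(P_{j,\theta},P_{j,t})\ge(\theta-t)^2/\kappa$, and $b_j''(\theta)$, $m_j'(\theta)$ and the variance of $\phi_j$ under $P_{j,\theta}$ lie in $[\kappa^{-1},\kappa]$.
\end{lemma}

The constant $\kappa$ is determined by the known families and $B$. By~\eqref{eq:key}, an observable average measures how far the hidden parameter $\theta_j$ is from a fitted value, provided that the fitted value uses no descendant of $j$.

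\subsection{Learning a candidate}

Let $y=(1,Y_1,\dots,Y_p)$, with coordinates indexed from zero, and $M_j(t)=\int_0^tm_j$. The loss
\[
\ell_j(\beta)=\Pn\big[M_j(\beta^\top y)-Y_j\,\beta^\top y\big]
\]
is convex, and it is the negative log-likelihood up to a constant when $Y_j=X_j$. To \emph{fit $j$ on $S$} means to minimize $\ell_j$, to accuracy $\en$, over vectors supported on $\{0\}\cup S$ with $\|\beta\|_1\le B$. The Frank--Wolfe method does this with $O(1/\en)$ pooled gradients, whatever the local sample sizes. Algorithm~\ref{alg:learn} uses $O(p^2)$ fits. It follows the top-down scheme of \citet{PR} and \citet{CDW}, with the statistic~\eqref{eq:w}.

\begin{algorithm}[ht]
\caption{Learning a candidate network.}\label{alg:learn}
\textbf{Input:} the first sample and a threshold $\gamma$. \quad \textbf{Output:} $\Gh$ and $\hat t_1,\dots,\hat t_p$.
\begin{algorithmic}[1]
\State $S\gets\emptyset$.
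\While{$S\ne V$}
\State Fit each $j\notin S$ on $S$, obtaining $\hat\beta_j$.
\State Select $j\notin S$ that minimizes $\Pn w_j(X_j;\hat\beta_j^\top y)$.
\State Give $j$ the parent set $\{i\in S:|\hat\beta_{ij}|\ge\gamma/2\}$ in $\Gh$.
\State Refit $j$ on these parents, let $\hat t_j$ be the linear predictor, and add $j$ to $S$.
\EndWhile
\end{algorithmic}
\end{algorithm}

\subsection{The certificate and confidence intervals}

A \emph{candidate} is any DAG $\Gh$ together with functions $\hat t_j$ of the parents that satisfy $|\hat t_j|\le B$. Let $\widehat Q$ be the pure network that it defines. The transitive reduction of $\Gh$ consists of the edges $j\to k$ for which there is no longer directed path from $j$ to $k$. Algorithm~\ref{alg:cert} checks that the association along each such edge is too large for the dispersion of $X_j$ to explain.

\begin{algorithm}[ht]
\caption{Certifying a candidate in one round.}\label{alg:cert}
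\textbf{Input:} a candidate and the second sample. \quad \textbf{Output:} a decision and $\Delta_1,\dots,\Delta_p$.
\begin{algorithmic}[1]
\State Broadcast the candidate and collect the local sums for lines 2 and 3.
\State For each $j$, set $\widehat D_j=\Pn w_j(X_j;\hat t_j)$ and $\Delta_j=\max\{\widehat D_j,0\}+\kappa\en$.
\State For each edge $j\to k$ of the transitive reduction, set $\widehat R_{jk}=\Pn[(Y_j-m_j(\hat t_j))Y_k]$.
\State Accept if $|\widehat R_{jk}|>\kappa\sqrt{\Delta_j}+\en$ for all these edges, and reject otherwise.
\end{algorithmic}
\end{algorithm}

A \emph{query} consists of a node $j$, an outcome $\psi(X)\in[0,1]$, and a bounded probability density $\nu$ with respect to $c_j$ that has bounded support. Its target is the total effect
\[
\tau=\int\E[\psi(X)\mid\Do(X_j=x)]\,\nu(dx),
\]
where $\nu(dx)=\nu(x)c_j(dx)$. For discrete nodes this includes point interventions. Put
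\[
W=\frac{\nu(X_j)}{q_j(X_j\mid\hat t_j)},\qquad L=\sup_{x,\,|t|\le B}\frac{\nu(x)}{q_j(x\mid t)},\qquad\Delta=\max_k\Delta_k.
\]
Let $A$ consist of $j$, the arguments of $\psi$, and their ancestors in $\Gh$. Call a set \emph{ancestral} if it contains the parents of its members. Let $\cT$ be the family of $\Gh$-ancestral sets $T\subset A\setminus\{j\}$ that contain the parents of $j$. For $T\in\cT$, put $\Psi_T(x_T,x_j)=\E_{\widehat Q}[\psi\mid x_T,x_j]$ and form the augmented weighting estimator \citep{RRZ}
\[
\hat\tau_T=\Pn\Big[\int\Psi_T(X_T,x)\,\nu(dx)+W\big\{\psi-\Psi_T(X_T,X_j)\big\}\Big].
\]
With $h=7L\kappa^2\sqrt{|A|}\,\Delta$ and $h_0=L(\kappa\sqrt\Delta+\en)$, define
\begin{equation}\label{eq:ci}
I=\Big[\min_{T\in\cT}\hat\tau_T-h,\ \max_{T\in\cT}\hat\tau_T+h\Big]\ \cap\ \big[\Pn(W\psi)-h_0,\ \Pn(W\psi)+h_0\big].
\end{equation}
After a rejection we set $I=[0,1]$. Several sets $T$ are needed because a variable that $\Gh$ treats as a non-descendant of $j$ may be a weakly affected descendant. There are at most $2^{|A|-1}$ such sets. When $A$ is large, the second interval in~\eqref{eq:ci} can be used alone.

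\section{Theoretical guarantees}\label{sec:theory}

\subsection{Stability}

We first give a quantitative form of Theorem~\ref{thm:rigid} that needs no lower bound on edge strengths.

\begin{theorem}\label{thm:stable}
Let $Q$ be a pure network with $|t_j|\le B$, and let a latent model induce a law $P$ with $\TV(P,Q)\le\epsilon\le1$. Then, for every node and every query,
\[
\E\rho^2\big(\theta_j-t_j(X)\big)\le C_p\,\epsilon,\qquad|\tau-\tau_Q|\le C_{p,\nu}\sqrt\epsilon,
\]
where $\tau_Q$ is the effect computed in $Q$ and subscripts show the additional dependence of the constants. The order $\sqrt\epsilon$ cannot be improved.
\end{theorem}

For finite supports and fixed $p$, the empirical law is within $O(n^{-1/2})$ of $P$. Applying the theorem to the nearest bounded pure network gives intervals that are valid for all latent models. Their length is $O(n^{-1/4})$ uniformly over bounded pure networks, including those with arbitrarily weak edges.

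\subsection{Validity of the certificate}

\begin{theorem}\label{thm:valid}
Let the second sample come from any latent model, and fix a candidate and a query independently of it. With probability at least $1-\alpha$, either Algorithm~\ref{alg:cert} rejects or all of the following hold:
\begin{enumerate}[(a)]
\item every ancestral relation of $\Gh$ holds in $\cH$;
\item $\E\rho^2(\theta_j-\hat t_j(X))\le\kappa\Delta_j$ for every $j$;
\item $\tau\in I$.
\end{enumerate}
\end{theorem}

Part (b) bounds, from the data, the combined influence on node $j$ of hidden variables, omitted edges and misspecification. In a sensitivity analysis, such a bound would have to be supplied by the analyst. The theorem also applies to any fixed subset of the variables, so a well-fitting part of a network can be certified by itself.

\subsection{Power and optimality}

Validity alone could be achieved by always rejecting. We now show that certification succeeds near a GLDAG. For $0<\gamma\le1$ and $0\le\delta\le1$, consider the following conditions.
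\begin{enumerate}[label=(A\arabic*)]
\item The latent model has DAG $\cG^*$, and $\theta_j=\beta_{0j}+\sum_{i\in\PA_j}\beta_{ij}Y_i+\xi_j$, where $\xi_j$ is any function of $(U,X_{\PA_j})$ with $|\xi_j|\le\delta$.
\item Every edge has $|\beta_{ij}|\ge\gamma$. With $\beta_{ij}=0$ for non-edges, the width is bounded: $\sum_{i\ge0}|\beta_{ij}|\le B$ and $\sum_k|\beta_{jk}|\le B$ for all $j\in V$.
\end{enumerate}
The confounders may act on all nodes at once, and $\delta$ need not decrease with $p$.

\begin{theorem}\label{thm:power}
Assume (A1)--(A2), $\delta\le c\gamma$ and $n\ge C\gamma^{-4}\log(2p/\alpha)$, and fix a query. With probability at least $1-\alpha$, Algorithm~\ref{alg:learn} returns $\Gh=\cG^*$, Algorithm~\ref{alg:cert} accepts with $\Delta\le C(\delta^2+\en)$, and
\[
\mathrm{length}(I)\le CL\min\Big\{\sqrt{|A|}\,(\delta^2+\en),\ \sqrt{\delta^2+\en}\Big\}.
\]
\end{theorem}

The procedure does not know $\delta$. When there is no confounding and $p$ is fixed, its intervals have the parametric length $O(n^{-1/2})$, while remaining valid against arbitrary confounding.

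\begin{theorem}\label{thm:lower}
Let $p\ge2$, and let every node be binomial with two trials and $\phi_j(x)=x/2$.
\begin{enumerate}[(a)]
\item If $n\le c\gamma^{-4}\log p$, no estimator returns $\cG^*$ with probability at least $2/3$ in every model satisfying (A1)--(A2), even for $\delta=0$.
\item If $\delta\ge\gamma/2$, some model satisfying (A1)--(A2) has an edge $1\to2$ and induces the same law as a latent model in which $1$ is not an ancestor of $2$.
\item Let $\alpha\le1/10$. Suppose that an interval covers $\E[Y_2\mid\Do(X_1=2)]$ with probability at least $1-\alpha$ in every model satisfying (A1)--(A2). In one of these models, its length is at least $c(\delta^2+n^{-1/2})$ with probability at least $1/2$.
\end{enumerate}
\end{theorem}

\section{Discussion}\label{sec:disc}

Causal discovery with generalized linear models usually assumes both a noise family and the absence of hidden confounders. For scalar families with at least three values, we have shown that the first assumption makes the second verifiable, at a sample size of the order needed to learn the graph in the first place.

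The noise assumption is substantive, and it cannot be dropped. Any nondegenerate Gaussian vector is the sum of a hidden vector and small independent noise, so nothing can be certified if the noise variance may be arbitrarily small. The assumption is most natural for counts and proportions whose randomness is part of the process under study. If downstream variables respond only to a latent rate, and the count merely measures that rate, then the guarantees still hold, but the count is not a cause and no edge out of it will be certified, except with probability $\alpha$. Our results also require acyclicity and sampling without selection.

By Proposition~\ref{prop:binary}, logistic networks admit no such certificate. The finite-sample power result is limited to bounded features, and we have not studied the constants numerically. Extending it to unbounded linear predictors, and finding the dependence on $p$ in Theorem~\ref{thm:stable}, remain open.

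\appendix
\section*{Supplementary material}

Given a topological sort $\sigma$ of a latent model, let $\cF_j$ be generated by $U$ and the predecessors of $j$. Then $\theta_j$ is $\cF_j$-measurable, and $X_j$ has law $P_{j,\theta_j}$ given $\cF_j$. A \emph{prefix} of an ordering is the set of its first $r$ elements, for some $r\ge0$. We write $f$ for marginal and conditional densities of the observed law.

The pair $(U,X)$ has a positive density with respect to $\mathrm{law}(U)\otimes\bigotimes_jc_j$. Hence an almost sure identity between functions of $(U,X)$ holds almost everywhere for this product measure.

\section{Proofs of the identifiability results}

\begin{lemma}\label{lem:ext}
If $\int P_{j,\theta}\,\mu(d\theta)=P_{j,t}$ for a probability measure $\mu$, then $\mu$ is the point mass at $t$. Consequently, suppose that $S$ precedes $j$ in a topological sort of a latent model, and that $X_j$ has law $P_{j,t(X_S)}$ given $X_S$ on an event $E$ determined by $X_S$. Then $\theta_j=t(X_S)$ almost surely on $E$.
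\end{lemma}

\begin{proof}
Dividing densities gives $\int\exp\{(\theta-t)x-b_j(\theta)+b_j(t)\}\,\mu(d\theta)=1$ for almost every $x$, and hence at three distinct points. Unless $\mu$ is the point mass at $t$, the left side is finite and strictly convex between the outer two points, which is impossible. For the second claim, apply the first to the conditional law of $\theta_j$ given $X_S$.
\end{proof}

We will use the following observation twice. Suppose that $\prod_lq_l(x_l\mid t_l)$ is a chain-rule factorization in which the $t_l$ may involve one further variable $x_k$. If the product does not depend on $x_k$, then no $t_l$ does. Indeed, a joint density determines its conditional densities, and $t\mapsto P_{l,t}$ is injective.

\begin{lemma}[Peeling]\label{lem:peel}
Let $\pi$ be an ordering with prefix $A_0$, and let $E$ be an event determined by $X_{A_0}$. Suppose that a latent model induces a law whose density on $E$ is
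\[
f(x_{A_0})\prod_{k\notin A_0}q_k(x_k\mid t_k(x)),
\]
where $t_k$ is a function of the $\pi$-predecessors of $k$. Let $T\supset A_0$ be a prefix of a topological sort $\sigma$ of the model. Then, on $E$,
\begin{enumerate}[(i)]
\item $\theta_k=t_k(X)$ almost surely for all $k\notin T$;
\item no $t_l$ with $l\in T\setminus A_0$ depends on a variable outside $T$;
\item $X_T$ has density $f(x_{A_0})\prod_{l\in T\setminus A_0}q_l(x_l\mid t_l(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (iii) follows from (ii) by integrating out the variables outside $T$ in reverse $\pi$-order. We prove (i) and (ii) by downward induction on $T$. They are vacuous for $T=V$.

Assume that they hold for $T$, and that the $\sigma$-last element $k$ of $T$ is not in $A_0$. By (iii), on $E$ the law of $X_k$ given its $\pi$-predecessors in $T$ is $P_{k,t_k}$. These nodes include $A_0$ and precede $k$ in $\sigma$. Lemma~\ref{lem:ext} gives $\theta_k=t_k$ on $E$, which is (i) for $T\setminus\{k\}$.

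It follows that, on $E$, the law of $X_k$ given all of $X_{T\setminus\{k\}}$ is also $P_{k,t_k}$. Dividing the density in (iii) by $q_k(x_k\mid t_k)$ therefore gives the density of $X_{T\setminus\{k\}}$, which is free of $x_k$. By the observation above, no remaining $t_l$ depends on $x_k$. This is (ii) for $T\setminus\{k\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Apply Lemma~\ref{lem:peel} with $A_0=\emptyset$ and $E$ the whole space. By (ii), every topological sort of $\cH$ is one of $\cG$. If $i$ is not an ancestor of $j$ in $\cH$, then some sort of $\cH$ places $j$ before $i$, so $i$ is not an ancestor of $j$ in $\cG$. This proves (a). Part (b) is (i) with $T=\emptyset$. Finally, the interventional density is $\E\prod_{j\notin S}q_j(x_j\mid g_j(U,x))$. By (b), $g_j(u,x)=t_j(x)$ almost everywhere, and (c) follows from Fubini's theorem.
\end{proof}

We record two facts that do not use the condition on the supports. First, admissibility of $(j,S)$ implies that of $(j,S')$ for $S'\subset S$, by averaging the mixing kernel given $X_{S'}$.

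Second, the compatible orderings are exactly the topological sorts of latent models that induce $P$. A sort is compatible because the conditional law of $\theta_j$ given the predecessors is a mixing kernel. Conversely, let $\sigma$ be compatible, with kernels $\mu_k$. Take independent uniform variables $U_k$, and let $\theta_k$ be the $U_k$-quantile of $\mu_k$ given the predecessors of $k$. This \emph{canonical model} of $\sigma$ induces $P$. If $S$ is the predecessor set of $j$, its response law at $x_j$ has density
\begin{equation}\label{eq:resp}
(x^\circ,x_{V\setminus\{j\}})\ \mapsto\ f(x)\,\frac{f(x^\circ\mid x_S)}{f(x_j\mid x_S)}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:binary}]
Take a topological sort of the pure network and move $j$ to the end. The other predecessor sets can only shrink, so they remain admissible. Every positive law on the two support points equals $P_{j,t}$ for some $t\in\R$, so $(j,V\setminus\{j\})$ is admissible too. The canonical model of the new ordering has the required property.
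\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}(a)]
Call a set feasible if it is a prefix of a compatible ordering. Let $A$ and $A'$ be prefixes of compatible orderings $\pi$ and $\sigma$. List $A$ in $\sigma$-order and then $V\setminus A$ in $\pi$-order. Each node of $A$ has a subset of its $\sigma$-predecessors, and each other node keeps its $\pi$-predecessors. This ordering is therefore compatible, and $A\cap A'$ is one of its prefixes. So feasible sets are closed under intersection.

Let $A_j$ be the smallest feasible set containing $j$. By minimality, $j$ is the last element of $A_j$ in any compatible ordering with that prefix. Moreover, $A_j\setminus\{j\}$ precedes $j$ in every compatible ordering.

Suppose that $A$ is feasible and $(k,A\setminus\{k\})$ is admissible. Moving $k$ to the end of $A$ preserves compatibility, so $A\setminus\{k\}$ is feasible. Thus the deletion procedure always holds a feasible set $A\supset A_j$. If $A\ne A_j$, take a compatible ordering with prefix $A_j$, and let $k$ be the last element of $A$ in it. Then $k\notin A_j$ and $(k,A\setminus\{k\})$ is admissible, so the procedure continues. Hence $C_j=A_j\setminus\{j\}$.

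If $i\in C_j$, then $i$ precedes $j$ in every sort of every model inducing $P$, so it is an ancestor of $j$. If $i\notin C_j$, it is not an ancestor in the canonical model of an ordering with prefix $A_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}(b)]
Write $z=x_{C_j}$, and let $\mu_k$ be mixing kernels for $\pi$. By Lemma~\ref{lem:ext}, a conditional law belongs to the family exactly when its mixing law is a point mass.

\emph{Sufficiency.} Take any model inducing $P$ and a sort $\sigma$. Let $T$ consist of $j$ and its $\sigma$-predecessors, so that $T\supset A_j$. The response density is
\begin{equation}\label{eq:resp2}
\E\Big[q_j\big(x^\circ\mid g_j(U,x)\big)\prod_{k\ne j}q_k\big(x_k\mid g_k(U,x)\big)\Big].
\end{equation}
Off $E_j$, Lemma~\ref{lem:ext} shows that $g_j$ is a function of $z$. Then~\eqref{eq:resp2} equals~\eqref{eq:resp} with $S=C_j$.

On $E_j$, apply Lemma~\ref{lem:peel} with $A_0=A_j$. By (i), the factors with $k\notin T$ equal $q_k(x_k\mid t_k(x))$ and leave the expectation. What remains is the density of $X_T$ with $x^\circ$ in place of $x_j$. By (iii), it equals
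\[
f(z)f(x^\circ\mid z)\prod_{l\in T\setminus A_j}q_l(x_l\mid t_l).
\]
Each such $l$ precedes $j$ in $\sigma$, so $j\notin C_l$ and $t_l$ is free of the $j$th coordinate. Again~\eqref{eq:resp2} equals~\eqref{eq:resp} with $S=C_j$. Integrating over $x^\circ$ gives the adjustment formula.

\emph{Necessity.} There are two ways for the condition to fail.

Suppose first that some $k$ after $j$, with $\pi$-predecessor set $S$, has a nondegenerate $\mu_k(\cdot\mid X_S)$ on a part of $E_j$ of positive probability. In the canonical model of $\pi$, let $N(z,x)$ be the mean of $\tanh\theta_j$ given $X_{C_j}=z$ and $X_j=x$. This conditional law is proportional to $e^{\theta x-b_j(\theta)}\mu_j(d\theta\mid z)$. On $E_j$ it is nondegenerate, so $N(z,x)$ is strictly increasing in $x$. Put
\[
Z=\tfrac12\big\{\tanh\theta_j-N(X_{C_j},X_j)\big\},\qquad r(\theta)=\tfrac12\Big\{\tanh\theta-\int\tanh\theta'\,\mu_k(d\theta'\mid X_S)\Big\}.
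\]
Modify the model by using $U_k$ to draw $\theta_k$ from $\{1+Zr(\theta)\}\mu_k(d\theta\mid X_S)$. This is a probability measure, because $|Z|,|r|\le1$ and $r$ is centered. The nodes between $j$ and $k$ do not use $U_j$, so $\E[Z\mid X_S]=0$. Every node thus keeps its conditional law given its observed predecessors, and the modified model induces $P$.

Under $\Do(X_j=x)$, the mean of $Z$ given $X_{S\setminus\{j\}}$ and $X_j^\circ=x^\circ$ is $\{N(z,x^\circ)-N(z,x)\}/2$. This is nonzero on $E_j$ when $x^\circ\ne x$. The conditional law of $X_k$ changes by this factor times the signed measure $\int r(\theta)P_{k,\theta}\,\mu_k(d\theta\mid X_S)$. Where $\mu_k$ is nondegenerate, that measure is nonzero: its integral of $\tanh$ is the covariance of two strictly increasing functions of $\theta$. The two models therefore have different response laws for a set of $x$ of positive measure.

Suppose next that all later nodes have laws $P_{k,t_k}$ on $E_j$, but some $t_k$ depends on $x_j$ there while $j\notin C_k$. Take a compatible $\sigma$ with prefix $A_k$, and let $S$ be the set of $\sigma$-predecessors of $j$. Then $k\in S\setminus C_j$. If the canonical models of $\sigma$ and $\pi$ had the same response laws, integrating~\eqref{eq:resp} over $x^\circ$ would give $f(x_j\mid x_S)=f(x_j\mid z)$. By Lemma~\ref{lem:peel}(iii), $\prod_{l\in S\setminus C_j}q_l(x_l\mid t_l)$ would then be free of $x_j$ on $E_j$. So would $t_k$, a contradiction.
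\end{proof}

\section{Proofs of Lemma~\ref{lem:w} and Theorem~\ref{thm:stable}}

\begin{proof}[Proof of Lemma~\ref{lem:w}]
Drop the index $j$ and write $\E_t$ for expectation under $P_t$. The choice of $\lambda\in(0,1)$ gives $\E_tw=\E_t[wX]=0$. Let $F$ be strictly convex and integrable, and let $\ell$ be the line that agrees with $F$ at $u$ and $v$. Then $w(F-\ell)\ge0$, with strict inequality on $J_1\cup J_3$. Hence $\E_t[wF]>0$.

Put $G(\theta,t)=\E_\theta w(X;t)=e^{b(t)-b(\theta)}\E_t[we^{(\theta-t)X}]$. This function is smooth, and it is positive for $\theta\ne t$. At $\theta=t$ we have $G=\partial_\theta G=0$ and $\partial_\theta^2G=\E_t[wX^2]>0$. Thus $G/\rho^2(\theta-t)$ extends to a positive continuous function on $\R\times[-B,B]$. As $\theta\to\pm\infty$, the law $P_\theta$ concentrates on $J_3$ or on $J_1$. So $G$ converges uniformly in $t$ to $(1-\lambda)/P_t(J_3)$ or to $\lambda/P_t(J_1)$. Both limits are positive and continuous, and compactness gives the first part of~\eqref{eq:key}.

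The Hellinger bounds follow from $b''>0$ and
\[
\Hel^2(P_\theta,P_t)=2-2\exp\big\{b(\tfrac{\theta+t}2)-\tfrac12b(\theta)-\tfrac12b(t)\big\}.
\]
The remaining bounds follow by compactness, since $m'(\theta)=\Cov_\theta(\phi(X),X)>0$ and the three values of $w$ are smooth in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Constants in this proof may depend on $p$. We use two inequalities for laws $\mu,\mu'$. For $0\le F\le M$,
\begin{equation}\label{eq:h1}
\E_\mu F\le2\E_{\mu'}F+2M\,\Hel^2(\mu,\mu'),
\end{equation}
since $d\mu\le2\,d\mu'+2(\sqrt{d\mu}-\sqrt{d\mu'})^2$. For any subvector $Z$,
\begin{equation}\label{eq:h2}
\E_\mu\Hel^2\big(\mu(\cdot\mid Z),\mu'(\cdot\mid Z)\big)\le4\Hel^2(\mu,\mu').
\end{equation}
To see this, note that the left side is the squared distance from $\mu$ to $\mu_Z\otimes\mu'(\cdot\mid Z)$, and apply the triangle inequality through $\mu'$.

We prove the first claim by induction on $p$. Let $j$ be last in a sort of the latent model, and let $\pi$ be a sort of $Q$.

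\emph{Step 1: the last node.} Since $\E_Qw_j(X_j;t_j)=0$, we have $\E_Pw_j(X_j;t_j)\le2\kappa\epsilon$. The function $t_j$ is $\cF_j$-measurable, so~\eqref{eq:key} gives $\E\rho^2(\theta_j-t_j)\le2\kappa^2\epsilon$. This settles $p=1$. Let $\bar P$ and $\bar Q$ be obtained from $P$ and $Q$ by redrawing $X_j$ from $P_{j,t_j}$, with all other coordinates unchanged. By~\eqref{eq:key} and data processing, $\Hel^2(P,\bar P)\le C\epsilon$ and $\Hel^2(\bar P,\bar Q)\le\Hel^2(P,Q)\le2\epsilon$. Hence $\Hel^2(Q,\bar Q)\le C\epsilon$.

\emph{Step 2: node $j$ has little influence in $Q$.} For $k\ne j$, put
\[
\bar t_k=\int t_k\,P_{j,t_j}(dx_j),\qquad a_k=t_k-\bar t_k.
\]
If $k$ precedes $j$ in $\pi$, then $a_k=0$. Otherwise, let $\mu_k$ be the $\bar Q$-law of $X_k$ given its $\pi$-predecessors. It is free of $x_j$. By~\eqref{eq:h2}, $\E_Q\Hel^2(P_{k,t_k},\mu_k)\le C\epsilon$, and by~\eqref{eq:h1} the same holds under $\bar Q$. Redraw $X_j$ twice independently, obtaining values $t_k$ and $t_k'$. The triangle inequality and Lemma~\ref{lem:w} give
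\[
2\E_{\bar Q}a_k^2=\E(t_k-t_k')^2\le\kappa\,\E\Hel^2(P_{k,t_k},P_{k,t_k'})\le C\epsilon.
\]
By~\eqref{eq:h1}, $\E a_k^2\le C\epsilon$ under $Q$ and $P$ as well.

\emph{Step 3: removing $j$ costs only $O(\epsilon)$.} For $s\in[0,1]$, let $Q^s$ be the pure network with functions $t_j$ and $t_k^s=\bar t_k+sa_k$, and let $f_s$ be its density. Then $Q^1=Q$ and $\KL(Q\|Q^s)\le\frac\kappa2\sum_k\E_Qa_k^2$. So~\eqref{eq:h1} gives $\E_{Q^s}a_k^2\le C\epsilon$. With $S_s=\sum_{k\ne j}a_k\{x_k-b_k'(t_k^s)\}$,
\[
\partial_sf_s=f_sS_s,\qquad\partial_s^2f_s=f_s\Big\{S_s^2-\sum_{k\ne j}a_k^2b_k''(t_k^s)\Big\}.
\]
At $s=0$, the first derivative integrates to zero over $x_j$, because each $\bar t_k$ is free of $x_j$ and each $a_k$ is centered under $P_{j,t_j}$. The terms of $S_s$ are martingale differences along $\pi$ under $Q^s$. Therefore $\int|\partial_s^2f_s|\le2\kappa\sum_k\E_{Q^s}a_k^2\le C\epsilon$. By Taylor's formula, the marginals of $Q$ and $Q^0$ on $V\setminus\{j\}$ are within $C\epsilon$ in total variation.

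The marginal of $Q^0$ is a pure network with functions $\bar t_k$, bounded by $B$. The induction hypothesis gives $\E\rho^2(\theta_k-\bar t_k)\le C\epsilon$. Together with $\E_Pa_k^2\le C\epsilon$, this proves the first claim.

\emph{Effects.} For a query at any node $j$,
\[
\tau=\E\Big[\frac{\psi\,\nu(X_j)}{q_j(X_j\mid\theta_j)}\Big],\qquad\tau_Q=\E_Q\Big[\frac{\psi\,\nu(X_j)}{q_j(X_j\mid t_j)}\Big].
\]
Replacing $Q$ by $P$ in the second expression changes it by at most $L\epsilon$. On $\{|\theta_j|\le B+1\}$, the two weights differ by at most $C_\nu\rho(\theta_j-t_j)$, since $\nu$ is bounded with bounded support. The complementary event is $\cF_j$-measurable and has probability at most $C\epsilon$. On it, the first weight has conditional mean one and the second is at most $L$. Hence $|\tau-\tau_Q|\le C_{p,\nu}\sqrt\epsilon$. Sharpness is shown in Section~\ref{app:lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm:valid}}

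Let $D_j$ and $R_{jk}$ be the means of $\widehat D_j$ and $\widehat R_{jk}$. The summands of $\widehat D_j$, $\widehat R_{jk}$, $\hat\tau_T$ and $\Pn(W\psi)$ lie in intervals of lengths $2\kappa$, $2$, $3L$ and $L$. By Hoeffding's inequality and a union bound, each of the following three statements fails with probability at most $\alpha/4$:
\begin{gather*}
|\widehat D_j-D_j|\le\kappa\en\ \text{ and }\ |\widehat R_{jk}-R_{jk}|\le\en\quad\text{for all nodes and tested edges};\\
|\hat\tau_T-\E\hat\tau_T|\le\tfrac32L\sqrt{|A|}\,\en\quad\text{for all }T\in\cT;\\
|\Pn(W\psi)-\E W\psi|\le L\en.
\end{gather*}
Assume that all three hold and that the candidate is accepted. Fix any sort $\sigma$ of $\cH$.

\emph{Part (a).} We show by downward induction that every prefix $S$ of $\sigma$ is ancestral in $\Gh$. This holds for $S=V$. Let $S$ be an ancestral prefix with last element $j$, and suppose that $j$ has a $\Gh$-child in $S$. Let $k$ be the first such child in a sort of $\Gh$. A longer path from $j$ to $k$ would pass through an earlier child in $S$, so $j\to k$ is in the transitive reduction.

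Both $k$ and the $\Gh$-parents of $j$ lie in $S\setminus\{j\}$. Thus $Y_k$ and $\hat t_j$ are $\cF_j$-measurable. By~\eqref{eq:key} and $\TV\le\Hel$,
\[
|R_{jk}|=\big|\E[\{m_j(\theta_j)-m_j(\hat t_j)\}Y_k]\big|\le\sqrt{\kappa\,\E\rho^2(\theta_j-\hat t_j)}\le\kappa\sqrt{D_j}\le\kappa\sqrt{\Delta_j}.
\]
This contradicts acceptance. So $S\setminus\{j\}$ is ancestral. Every sort of $\cH$ is therefore a sort of $\Gh$, which proves (a).

\emph{Part (b).} Each $\hat t_k$ is now $\cF_k$-measurable, so $d_k:=\E\rho^2(\theta_k-\hat t_k)\le\kappa D_k\le\kappa\Delta_k$.

\emph{Part (c).} Restrict the latent model to $A$, enlarging $U$ accordingly. Let $T$ be the set of $\sigma$-predecessors of the queried node $j$ in $A$. By part (a), $T\in\cT$. Let $\Psi^*(x)$ be the mean of $\psi$ given $\cF_j$ when $X_j$ is set to $x$, and abbreviate $\Psi(x)=\Psi_T(X_T,x)$. Then $\tau=\E\int\Psi^*d\nu$ and $\E[\psi\mid\cF_j,X_j]=\Psi^*(X_j)$. With $r(x)=q_j(x\mid\theta_j)/q_j(x\mid\hat t_j)$, conditioning on $\cF_j$ gives
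\begin{equation}\label{eq:bias}
\E\hat\tau_T-\tau=\E\int(r-1)(\Psi^*-\Psi)\,d\nu,\qquad\E W\psi-\tau=\E\int(r-1)\Psi^*\,d\nu.
\end{equation}
Put $e=\E\Hel^2(P_{j,\theta_j},P_{j,\hat t_j})\le\kappa^2\Delta$. Since $0\le\Psi^*\nu/q_j(\cdot\mid\hat t_j)\le L$, the second bias in~\eqref{eq:bias} is at most $L\sqrt e$ in absolute value. So the second interval in~\eqref{eq:ci} contains $\tau$.

For the first interval we bound $v=\E\{\Psi^*(X_j)-\Psi(X_j)\}^2$. Given $(\cF_j,X_j)$, the two terms are means of $\psi$ when the later nodes are drawn with parameters $\theta_k$ and $\hat t_k$, respectively. Introduce a third process. It uses $\theta_k$ until it reaches a node with $|\theta_k-\hat t_k|>1$, and uses the fitted parameters from that node on. Let
\[
s=\sum_{k\in A,\ k\text{ after }j}\E\big[\rho^2(\theta_k-\hat t_k)\mid\cF_j,X_j\big].
\]
The third process can be coupled with the true one until the switch, which occurs with probability at most $\min\{1,s\}$. By the chain rule, its Kullback--Leibler divergence from the fitted process is at most $\kappa s/2$. Pinsker's inequality now gives $\{\Psi^*(X_j)-\Psi(X_j)\}^2\le2s+\kappa s/2$. Hence $v\le3\kappa^2(|A|-1)\Delta$.

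Write $r-1=(\sqrt r-1)(\sqrt r+1)$, and note that $(\sqrt r+1)^2\le8r+2(\sqrt r-1)^2$. The Cauchy--Schwarz inequality, $|\Psi^*-\Psi|\le1$ and $\nu\le Lq_j(\cdot\mid\hat t_j)$ yield
\[
(\E\hat\tau_T-\tau)^2\le Le\,(8Lv+2Le)\le24L^2\kappa^4|A|\Delta^2.
\]
Since $\en\le\Delta$, adding the sampling error gives
\begin{equation}\label{eq:cover}
|\hat\tau_T-\tau|\le h.
\end{equation}
This proves (c). The total failure probability is at most $3\alpha/4$.\qed

\section{Proof of Theorem~\ref{thm:power}}

Let $\eta=\delta^2+\en$ and $t_j^*=\theta_j-\xi_j$. The hypotheses make $\eta/\gamma^2$ smaller than any prescribed constant. In particular $\delta\le\gamma$, and $|\theta_j|\le B+1$.

\emph{Step 1: no feature is predictable from the others.} Given $(U,X_{V\setminus\{i\}})$, the density of $X_i$ is proportional to $q_i(x_i\mid\theta_i)\prod_kq_k(X_k\mid\theta_k)$, where $k$ ranges over the children of $i$. As $x_i$ varies, $\theta_k$ changes by at most $|\beta_{ik}|+2\delta\le3|\beta_{ik}|$. The logarithm of the product over children thus changes by at most $Z=3\sum_k|\beta_{ik}|(|X_k|+C)$. So the conditional density is at least $e^{-Z}q_i(x_i\mid\theta_i)$, and the conditional variance of $Y_i$ is at least $e^{-Z}/\kappa$. By (A2), $\E Z\le C$, and Jensen's inequality gives $\E e^{-Z}\ge c$. Consequently,
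\begin{equation}\label{eq:coef}
\E(a^\top y)^2\ge c\max_{i\ge1}a_i^2\qquad\text{for all }a\in\R^{p+1}.
\end{equation}

\emph{Step 2: uniform concentration.} The summands of $\ell_j(\beta)$ and $\Pn w_j(X_j;\beta^\top y)$ are bounded and $\kappa$-Lipschitz in $\beta^\top y\in[-B,B]$. The contraction theorem \citep[Theorem~4.12]{LT} states that, for independent random signs $e_i$ and $\kappa$-Lipschitz functions $F_i$ vanishing at zero,
\[
\E\sup_{z\in K}\Big|\sum_ie_iF_i(z_i)\Big|\le2\kappa\,\E\sup_{z\in K}\Big|\sum_ie_iz_i\Big|
\]
for every bounded $K\subset\R^n$. For linear predictors with $\|\beta\|_1\le B$, the last expectation is at most $B\sqrt{2n\log(2p+2)}$. Apply this after symmetrization and subtraction of the values at $\beta=0$, and then use the bounded-difference inequality. With probability at least $1-\alpha/4$, both averages are within $C\en$ of their means for all $j$ and all such $\beta$. We work on this event.

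\emph{Step 3: recovery of the graph.} Suppose inductively that $S$ is ancestral in $\cG^*$. For $j\notin S$, some sort places $S$ before $j$. Hence, for $t=\beta^\top y$ supported on $\{0\}\cup S$,
\[
\E\ell_j(\beta)=\text{constant}+\E\big[M_j(t)-M_j(\theta_j)-m_j(\theta_j)(t-\theta_j)\big].
\]
The bracket lies between $(t-\theta_j)^2/(2\kappa)$ and $\kappa(t-\theta_j)^2/2$. If $\PA_j\subset S$, comparison with $t_j^*$ shows that the fitted predictor $\hat t$ satisfies
\begin{equation}\label{eq:pred}
\E(\hat t-\theta_j)^2\le C\eta.
\end{equation}
By~\eqref{eq:key}, its dispersion statistic is at most $C\eta$. At least one $j\notin S$ has $\PA_j\subset S$.

If instead $j$ has a parent outside $S$, then~\eqref{eq:coef} gives $\E(\hat t-t_j^*)^2\ge c\gamma^2$. Since $|\hat t-\theta_j|\le2B+1$, \eqref{eq:key} shows that its statistic is at least $c\gamma^2-C\eta$. The algorithm therefore selects a node whose parents are in $S$. For this node, \eqref{eq:coef} and~\eqref{eq:pred} give $\max_{i\ge1}|\hat\beta_{ij}-\beta_{ij}|\le C\sqrt\eta<\gamma/2$, so thresholding returns $\PA_j$. The refitted predictor satisfies~\eqref{eq:pred} by the same comparison. Thus $\Gh=\cG^*$.

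\emph{Step 4: acceptance.} Assume also the three concentration statements in the proof of Theorem~\ref{thm:valid}. By~\eqref{eq:key} and~\eqref{eq:pred}, $\Delta\le C\eta$.

Let $j\to k$ be in the transitive reduction, and choose a sort that places all non-descendants of $j$ before $j$. These include the other parents of $k$, so $t_k^*=\zeta+\beta_{jk}Y_j$ with $\zeta$ measurable for $\cF_j$. Replace $Y_k$ in $R_{jk}$ by its conditional mean $m_k(\theta_k)$, then $\hat t_j$ by $\theta_j$ and $\theta_k$ by $t_k^*$. This gives
\[
R_{jk}=\E\,\Cov\big(Y_j,\ m_k(\zeta+\beta_{jk}Y_j)\mid\cF_j\big)+O(\sqrt\eta).
\]
Since $m_k'\ge1/\kappa$ and $\Var(Y_j\mid\cF_j)\ge1/\kappa$, the covariance has the sign of $\beta_{jk}$ and magnitude at least $\gamma/\kappa^2$. Hence $|\widehat R_{jk}|\ge\gamma/\kappa^2-C\sqrt\eta>\kappa\sqrt{\Delta_j}+\en$, and the candidate is accepted.

\emph{Step 5: length.} Because $\Gh=\cG^*$, every $T\in\cT$ is the predecessor set of the queried node in some sort of the true model. So~\eqref{eq:cover} holds for all $T\in\cT$, and the length of $I$ is at most $\min\{4h,2h_0\}$. Substituting $\Delta\le C\eta$ completes the proof.\qed

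\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Take $c_j$ to be the binomial law with two trials and success probability $1/2$. With $s_j=x_j-1\in\{-1,0,1\}$, we have $q_j(x_j\mid t)=e^{ts_j}/\cosh^2(t/2)$ and $m(t)=1/(1+e^{-t})$. Put $g=\gamma/2$. The predictor $gs_1=\gamma Y_1-\gamma/2$ satisfies (A2). Nodes that are not mentioned below are isolated and have parameter zero.

\emph{Part (a).} The pair with $\theta_1=0$ and $\theta_2=gs_1$ has density $e^{gs_1s_2}/\cosh^2(gs_1/2)$. Exchanging the two nodes multiplies the density by
\[
\frac{\cosh^2(gs_1/2)}{\cosh^2(gs_2/2)}=1+O(\gamma^2).
\]
Let $P_0$ consist of $N=\lfloor p/2\rfloor$ independent such pairs, and let $P_i$ reverse pair $i$. The likelihood ratios of the $P_i$ are independent under $P_0$. Hence
\[
\chi^2\Big(\frac1N\sum_{i=1}^NP_i^{\otimes n},\ P_0^{\otimes n}\Big)\le\frac{e^{Cn\gamma^4}-1}N\le\frac{p^{Cc}-1}N\le3Cc
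\]
when $Cc\le1$. For small $c$, the total variation distance is at most $1/4$. Any estimator then errs with probability at least $3/8$ in one of these models.

A single pair also proves sharpness in Theorem~\ref{thm:stable}. The two orientations are $O(\gamma^2)$ apart in total variation, while $\E[Y_2\mid\Do(X_1=2)]$ differs between them by $m(g)-1/2\ge c\gamma$.

\emph{Part (b).} Let $U$ be a fair sign, $\theta_1=gU$ and $\theta_2=gs_1$. The observed density is proportional to
\[
\frac{\cosh(gs_1)}{\cosh^2(gs_1/2)}\,e^{gs_1s_2}=\cosh(\omega s_1)\,e^{gs_1s_2},\qquad\text{where }\cosh\omega=\frac{\cosh g}{\cosh^2(g/2)}\ge1.
\]
So the law of $X_1$ given $X_2$ is a mixture with parameters $gs_2\pm\omega$. The law of $X_2$ is also a mixture. An ordering with $2$ before $1$ is therefore compatible, and its canonical model is the required one.

\emph{Part (c).} Start from the model $\theta_1=\delta U_1$, $\theta_2=gs_1+\delta U_2$, with independent fair signs $U_1,U_2$. Here $\E[U_1\mid X_1]=\tanh(\delta s_1)$.

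In a second model, replace $U_2$ by a sign whose mean given $(U_1,X_1)$ is $\{U_1-\tanh(\delta s_1)\}/2$. It can be generated from a further hidden uniform variable, so (A1) holds. The sign is still fair given $X_1$, so the observed law is unchanged. Under $\Do(X_1=2)$ its mean is $-\frac12\tanh\delta$. The target therefore changes by
\[
\tfrac14\tanh(\delta)\,\{m(g+\delta)-m(g-\delta)\}\ge c\delta^2.
\]

In a third model, add $c_0/\sqrt n$ to the intercept of node $2$ in the first model. For small $c_0$, (A2) still holds. The Kullback--Leibler divergence between the samples is at most $Cc_0^2$, so their total variation distance is at most $1/5$. The target changes by at least $cn^{-1/2}$.

Under the first model, the interval contains all three targets with probability at least $1-3\alpha-1/5\ge1/2$. Its length is then at least $c(\delta^2+n^{-1/2})$.\qed

\end{document}
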